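\documentclass[12pt, reqno]{amsart}

\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Beurling's theorem on nilpotent Lie groups]{Beurling's theorem for sublaplacians on nilpotent Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all simply connected nilpotent Lie groups on which a sublaplacian obeys a theorem of Beurling type. On every other such group, band limited functions with faster than exponential decay are dense in $L^2$. For step two groups and free nilpotent groups we find the sharp weight whenever the theorem holds. Hardy's theorem on the Engel and Cartan groups follows.
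\end{abstract}

\maketitle

\section{Introduction}

The uncertainty principles of Hardy, Cowling--Price and Gelfand--Shilov have a common source in a theorem of Beurling: a function $f\in L^2(\R^n)$ vanishes as soon as
$$\int_{\R^n}\int_{\R^n}|f(x)|\,|\widehat f(\xi)|\,e^{|x||\xi|}\,dx\,d\xi<\infty .$$
Proofs are due to H\"ormander \cite{Ho}, Bonami, Demange and Jaming \cite{BDJ}, and Hedenmalm \cite{He}. By the refinement in \cite{BDJ} and the Cauchy--Schwarz inequality, $f$ also vanishes when
\begin{equation}\label{euc}
\int_{\R^n}|f(x)|\,w(f,|x|)\,dx<\infty,\qquad w(f,y)=\|e^{y\sqrt{-\Delta}}f\|_2 .
\end{equation}
Only the Laplacian and its distance appear in (\ref{euc}), so the same question can be asked for any sublaplacian.

Analogues of Beurling's theorem on nilpotent groups have been given by Parui and Sarkar \cite{PS}, Baklouti and Ben Salah \cite{BB}, and Smaoui \cite{Sm}. They measure the decay of $f$ by a Euclidean norm, and that of $\pi(f)$ against a parameter of the representation $\pi$. The sublaplacian plays no role in them. On the Heisenberg group, Thangavelu \cite{T2} found a version which does imply the heat kernel form of Hardy's theorem from \cite{T1}. Its weight is built from the complexified Schr\"odinger representations. This leaves open whether the direct analogue of (\ref{euc}) is available, and what happens on other nilpotent groups. We show that the existence of such a theorem is decided by one algebraic property of the group.

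Let $G\neq\{e\}$ be a connected, simply connected nilpotent Lie group with Lie algebra $\g$, and put $\n=[\g,\g]$. Let $X_1,\dots,X_m$ be any elements which generate $\g$, viewed as left invariant vector fields. We write $L=-\sum X_j^2$ for the sublaplacian and $|g|$ for the associated Carnot--Carath\'eodory distance from $g$ to the identity. Laplacians of left invariant Riemannian metrics are included. For a nondecreasing function $\Phi:[0,\infty)\to[0,\infty)$ let
$$w_\Phi(f,y)=\|e^{y\Phi(L)}f\|_2\in[0,\infty].$$
We say that \emph{Beurling's theorem holds for $\Phi(L)$} if $f=0$ is the only function in $L^2(G)$ with
\begin{equation}\label{beur}
\int_G|f(g)|\,w_\Phi(f,|g|)\,dg<\infty .
\end{equation}
A function $f\in L^2(G)$ is \emph{band limited} if $f=1_{[0,E_0]}(L)f$ for some $E_0<\infty$.

We call $G$ \emph{saturated} if the centre of the enveloping algebra $U(\g)$ is contained in $U(\n)$. Equivalently, the stabiliser $\g_\ell$ of a generic $\ell\in\g^*$ is contained in $\n$ (Lemma \ref{sat}). The Heisenberg groups are saturated, while $\R^n$ and the Engel group are not.

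\begin{thm}\label{main}
For any $G$ and $L$ as above, the following are equivalent.
\begin{enumerate}
\item[(i)] $G$ is not saturated.
\item[(ii)] Beurling's theorem holds for $L^k$ for some positive integer $k$.
\item[(iii)] Beurling's theorem holds for $\Phi(L)$ for some $\Phi$.
\item[(iv)] For every $p>1$ there is $q>0$ such that $e^{|g|^p}f\in L^2(G)$ and $e^{L^q}f\in L^2(G)$ imply $f=0$.
\item[(v)] No nonzero band limited function satisfies $e^{\epsilon|g|}f\in L^1(G)$ for any $\epsilon>0$.
\end{enumerate}
\end{thm}

In particular, the last four properties do not depend on the choice of $L$. The substantial half of the theorem is the following construction, which has no counterpart on $\R^n$.

\begin{thm}\label{band}
If $G$ is saturated, there is $p>1$ such that the band limited functions satisfying $|f(g)|\le C_f\,e^{-|g|^p}$ are dense in $L^2(G)$.
\end{thm}

\begin{rem}
On the Heisenberg group such functions can be written down. If $\chi$ is a Gevrey function of order $s>1$ supported in $[1,2]$, then
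$$f(z,t)=\int\chi(\lambda)\,e^{-i\lambda t}e^{-\lambda|z|^2/4}\,d\lambda$$
is band limited and is bounded by $Ce^{-c|z|^2-c|t|^{1/s}}$. So every $p<2$ occurs. This explains why the weight in \cite{T2} has to grow faster than exponentially in the distance. In general there is no formula for the eigenfunctions of $L$, and our proof uses none.
\end{rem}

For several classes of groups we can take exactly the weight in (\ref{euc}). The \emph{model filiform group} of step $r$ has the brackets $[X_1,X_j]=X_{j+1}$, $2\le j\le r$, and $L=-X_1^2-X_2^2$. For $r=3$ it is the Engel group. The \emph{Cartan group} is the free nilpotent group of step three on two generators.

\begin{thm}\label{sharp}
Let $G$ be stratified and let $X_1,\dots,X_m$ be a basis of the first layer.
\begin{enumerate}
\item[(a)] If $G$ has step at most two and is not saturated, Beurling's theorem holds for $\sqrt L$.
\item[(b)] On the Cartan group, and on the model filiform groups of odd step $r\ge3$, it holds for $c\sqrt L$ for every $c>1$.
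\item[(c)] On every group it fails for $c\sqrt L$ when $c<1$.
\end{enumerate}
\end{thm}

\begin{cor}\label{free}
On the free nilpotent group of step $r\ge2$ on $m\ge2$ generators, Beurling's theorem holds for $c\sqrt L$, $c>1$, if $r=2$ and $m$ is odd, or if $(m,r)=(2,3)$. In all other cases it fails for every $\Phi(L)$.
\end{cor}

Let $p_a$ be the heat kernel of $L$. For step two groups, heat kernel versions of Hardy's theorem can be found in \cite{T1,PT}. We know of no earlier one for the groups in the next statement.

\begin{cor}[Hardy]\label{hardy}
Let $G$ be one of the groups in Theorem \ref{sharp}(b). Suppose that $|f|\le Cp_a$ and that $\pi(f)^*\pi(f)\le Ce^{-2b\,d\pi(L)}$ for almost every $\pi\in\widehat G$. If $a<b$, then $f=0$.
\end{cor}

\begin{rem}
We do not prove that $L^k$ in Theorem \ref{main} can be replaced by $c\sqrt L$ on every group which is not saturated, and we leave this as an open question. The exponents $k$ and $p$ given by our proofs are not claimed to be optimal.
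\end{rem}

The proof of Theorem \ref{band} starts from Dixmier's functional calculus \cite{D1}, which rests on bounds for convolution exponentials $\exp(ita)$. That method was extended to subexponential weights by Hulanicki \cite{Hu} and by Dziuba\'nski, Ludwig and Molitor-Braun \cite{DLM}. For exponential weights it normally breaks down, because nonunitary characters give $a$ a nonreal spectrum. We take for $a$ the heat kernel differentiated by the Pfaffian of the Plancherel formula. On a saturated group, twisting this $a$ by a nonunitary character does not move its spectrum. The use of such twists is borrowed from the theory of Schr\"odinger operators \cite{CT,Th}. It controls the spreading of $\exp(ita)$ in $G/[G,G]$, and an inequality for long products in $G$ then controls the other directions.

Section 2 collects the tools we need. All the results stated above are proved in Section 3.

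\section{Preliminaries on nilpotent Lie groups}

The letters $C,c,K$ denote positive constants which may change from line to line, unless they have been fixed explicitly.

\subsection{The distance and long products}
Let $\n^\perp\subset\g^*$ be the annihilator of $\n$, with the norm $|\xi|^2=\sum_j|\xi(X_j)|^2$. For $\xi\in\n^\perp$, the function $\xi(g)=\xi(\log g)$ is a homomorphism $G\to\R$, and $|\xi(g)|\le|\xi||g|$. We set
$$|g|_{\ab}=\max\{\xi(g):\xi\in\n^\perp,\ |\xi|\le1\}\le|g| .$$

Let $\g^1=\g$ and $\g^{j+1}=[\g,\g^j]$, and choose subspaces with $\g^j=V_j\oplus\g^{j+1}$. Write $Y=\sum Y_j$ with $Y_j\in V_j$. Fix norms on the $V_j$, the one on $V_1$ being such that $\|Y_1\|=|\exp Y|_{\ab}$. It is classical \cite{Gu,VSC} that
\begin{equation}\label{box}
1+|\exp Y|\asymp1+\sum_j\|Y_j\|^{1/j}.
\end{equation}
In particular, the balls $\{|g|\le R\}$ have polynomial volume growth.

\begin{lem}\label{prod}
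There is $C_0\ge1$ such that for all $n$ and all $g_1,\dots,g_n\in G$,
$$|g_1\cdots g_n|\le C_0\Big(\sum_i|g_i|_{\ab}+\Big(\sum_i(1+|g_i|)^2\Big)^{1/2}\Big).$$
\end{lem}

\begin{proof}
For $\Lambda\ge1$ let $N(Y)=\sum_j\Lambda^{-j}\|Y_j\|$. Since $[V_i,V_j]\subset\g^{i+j}$, we have $N([Y,Y'])\le CN(Y)N(Y')$ uniformly in $\Lambda$. Write $Y*Y'=\log(\exp Y\exp Y')$. The Campbell--Hausdorff formula gives a constant $C_1$, independent of $\Lambda$, such that
$$1+C_1N(Y*Y')\le(1+C_1N(Y))(1+C_1N(Y'))$$
whenever $N(Y),N(Y')\le1$. Put $\epsilon_0=C_1^{-1}\log(1+C_1)\le1$. By induction on $n$, the inequality $\sum_iN(\log g_i)\le\epsilon_0$ implies $N(\log(g_1\cdots g_n))\le1$.

Let $S$ be the expression multiplying $C_0$ in the statement, and take $\Lambda=C_2S$. For $j\ge2$ we have $\sum_i(1+|g_i|)^j\le S^j$. Hence (\ref{box}) yields
$$\sum_iN(\log g_i)\le C_2^{-1}+\sum_{j\ge2}(C/C_2)^j\le\epsilon_0$$
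if $C_2$ is a large constant. So the $j$-th component of $\log(g_1\cdots g_n)$ has norm at most $\Lambda^j$, and (\ref{box}) gives $|g_1\cdots g_n|\le C\Lambda$.
\end{proof}

\subsection{The Fourier transform and the Pfaffian}
Our references are \cite[Chapters 3 and 4]{CG} and \cite[Chapter 4]{D2}. Let $\pi_\ell$ be the irreducible representation attached to the coadjoint orbit of $\ell\in\g^*$, and let $\pi_\ell(f)=\int_Gf(g)\pi_\ell(g)\,dg$. The word \emph{generic} refers to a nonempty invariant Zariski open subset of $\g^*$. We use three standard facts.

(F1) The Plancherel formula reads $\|f\|_2^2=\int\|\pi_\ell(f)\|_{HS}^2\,d\mu(\ell)$, where $\mu$ is a measure on the space of orbits. An invariant Borel set is $\mu$-null exactly when it is Lebesgue null in $\g^*$. For $\xi\in\n^\perp$, the representation $\pi_{\ell+\xi}$ is equivalent to $e^{i\xi}\pi_\ell$, and $\mu$ is invariant under $\ell\mapsto\ell+\xi$.

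(F2) Symmetrisation, with a suitable power of $i$ in each degree, identifies the invariant polynomials $P$ on $\g^*$ with the central elements $D_P$ of $U(\g)$, in such a way that
$$\pi_\ell(D_Ph)=P(\ell)\,\pi_\ell(h)$$
for all Schwartz functions $h\in\mathcal S(G)$. We have $D_P\in U(\n)$ if and only if $P$ depends only on $\ell|_\n$. The differentials $dP(\ell)$ of the invariant polynomials lie in $\g_\ell$, and they span it for generic $\ell$.

(F3) Let $(e_j)$ be a strong Malcev basis, let $J$ be the set of generic jump indices, and let $\Pf(\ell)$ be the Pfaffian of the matrix $(\ell([e_i,e_j]))_{i,j\in J}$. This is a nonzero real invariant polynomial, and it depends only on $\ell|_\n$. A generic orbit has a parametrisation $u\mapsto\ell(u)$, $u\in\R^J$, with $\ell(u)(e_j)=u_j$ for $j\in J$. Kirillov's character formula states that
$$\tr\pi_\ell(h)=\frac{c}{|\Pf(\ell)|}\int_{\R^J}\widetilde h(\ell(u))\,du,\qquad \widetilde h(\ell)=\int_\g h(\exp Y)e^{i\ell(Y)}\,dY .$$

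We write $Z=D_{\Pf}\in U(\n)$. On $L^2(G)$ we regard $Z$ as the self-adjoint operator which multiplies $\pi_\ell(f)$ by $\Pf(\ell)$. It is injective and commutes with $L$.

\begin{lem}\label{sat}
$G$ is saturated if and only if $\g_\ell\subset\n$ for generic $\ell$. In that case, for generic $\ell$, the representation $e^{i\xi}\pi_\ell$ is equivalent to $\pi_\ell$ for all $\xi\in\n^\perp$.
\end{lem}

\begin{proof}
A polynomial $P$ depends only on $\ell|_\n$ exactly when $dP(\ell)\in\n$ for generic $\ell$. So the first assertion follows from (F2). If $\g_\ell\subset\n$, every $\xi\in\n^\perp$ annihilates $\g_\ell$, and hence $\xi=\mathrm{ad}^*(Y)\ell$ for some $Y\in\g$. As $\mathrm{ad}^*(Y)\xi=0$, we get $\mathrm{Ad}^*(\exp Y)\ell=\ell+\xi$.
\end{proof}

\begin{lem}\label{hs}
There is a continuous seminorm $\mathsf q$ on $\mathcal S(G)$ such that $\|\pi_\ell(Zh)\|_{HS}\le\mathsf q(h)$ for all generic $\ell$ and all $h\in\mathcal S(G)$.
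\end{lem}

\begin{proof}
Put $h_1=Z(h^**h)$, where $h^*(g)=\overline{h(g^{-1})}$. By (F2) and (F3),
$$\|\pi_\ell(Zh)\|_{HS}^2=\Pf(\ell)\tr\pi_\ell(h_1)\le C\sup_{\ell'\in\g^*}(1+\|\ell'\|)^{\dim\g+1}|\widetilde{h_1}(\ell')| .$$
It remains to note that convolution, $Z$ and $h\mapsto\widetilde h$ are continuous on Schwartz spaces.
\end{proof}

\subsection{The heat kernel}
Let $e^{-\tau L}f=f*p_\tau$. The operator $H_\ell=d\pi_\ell(L)$ is essentially self-adjoint on smooth vectors, and $\pi_\ell(p_\tau)=e^{-\tau H_\ell}$. Under the Plancherel transform, $L$ becomes right multiplication by $H_\ell$. We denote by $E(\ell)$ the bottom of the spectrum of $H_\ell$.

By \cite[Theorem IV.4.2]{VSC}, for every $\epsilon>0$ and every $D\in U(\g)$,
\begin{equation}\label{gauss}
|Dp_\tau(g)|\le C\tau^{-K}\exp\Big(-\frac{|g|^2}{(4+\epsilon)\tau}\Big),\qquad0<\tau\le1 .
\end{equation}
The same Gaussian bound holds for each fixed $\tau>1$. It follows that for each fixed $b>0$,
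\begin{equation}\label{gauss2}
e^{b|g|/\sqrt\tau}\,|Dp_\tau(g)|\le C_b\,\tau^{-K}e^{-|g|^2/6},\qquad0<\tau\le1 .
\end{equation}

\subsection{Three results from analysis}
The first result is the one dimensional case of the main theorem of \cite{BDJ}, with the exponent in the denominator equal to one.

\begin{thm}[Bonami--Demange--Jaming]\label{bdj}
If $h\in L^2(\R)$ and
$$\int_\R\int_\R\frac{|h(s)|\,|\widehat h(\nu)|\,e^{|s\nu|}}{1+|s|+|\nu|}\,ds\,d\nu<\infty,$$
then $h=0$.
\end{thm}

The second is Beurling's minimum modulus theorem \cite{Be}; see also \cite{HK}. It will allow us to use decay on a half line only, in the spirit of Nazarov's one sided uncertainty principles \cite{Na}.

\begin{thm}[Beurling]\label{minmod}
Let $\psi$ be entire and let $M_\psi(\nu)=\max_{|z|=\nu}|\psi(z)|$. If $|\psi(\nu)|\le M_\psi(\nu)^{-A}$ for some $A>1$ and all large $\nu>0$, then $\psi$ is constant.
\end{thm}

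The third concerns a Hilbert--Schmidt operator $B$ with nonzero eigenvalues $\lambda_j$. The determinant $\det_2(I-wB)=\prod_j(1-w\lambda_j)e^{w\lambda_j}$ depends holomorphically on $w$ and $B$, and $\sum|\lambda_j|^2\le\|B\|_{HS}^2$; see \cite{Si}. Carleman's inequality \cite[XI.6.27]{DS} says that
$$|{\det}_2(I-wB)|\,\|(I-wB)^{-1}\|\le\exp\big(\tfrac12+\tfrac12|w|^2\|B\|_{HS}^2\big).$$
We need the following consequence, which is of a standard type.

\begin{lem}\label{carl}
If $B$ is Hilbert--Schmidt and has real spectrum, then
$$\|e^{iB}\|\le\exp\big(C(1+\|B\|_{HS})^{2/3}\big)$$
with an absolute constant $C$.
\end{lem}

\begin{proof}
Let $\beta=1+\|B\|_{HS}$ and $\eta=\beta^{2/3}$. For real $\lambda$ and $|\Im z|=\eta$ we claim that
$$-\log|(1-\lambda/z)e^{\lambda/z}|\le6\lambda^2/\eta^2 .$$
If $|\lambda|\le|z|/2$, the left side is at most $|\lambda/z|^2$. Otherwise it is at most $\log(|z|/\eta)+|\lambda/z|$, and the claim follows again. Carleman's inequality with $w=1/z$ now gives
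$$\|(z-B)^{-1}\|\le\exp\big(\tfrac12+7\beta^{2/3}\big),\qquad|\Im z|=\eta .$$
When $|\Re z|=\beta$, the resolvent has norm at most one. The lemma follows by integrating $e^{iz}(z-B)^{-1}$ around the rectangle $|\Re z|\le\beta$, $|\Im z|\le\eta$.
\end{proof}

\section{Beurling's theorem and its consequences}

\subsection{A sufficient condition}
Except for Theorem \ref{sharp}(a), our positive results come from the following criterion.

\begin{prop}\label{crit}
Let $\Phi$ be nondecreasing and positive on $(0,\infty)$. Suppose that for almost every coset $\mathcal A$ of $\n^\perp$ in $\g^*$ there is a unit vector $\xi\in\n^\perp$ such that
\begin{equation}\label{hyp}
\liminf_{\nu\to+\infty}\nu^{-1}\Phi(E(\ell+\nu\xi))>1\qquad\text{for almost every }\ell\in\mathcal A .
\end{equation}
Then Beurling's theorem holds for $\Phi(L)$.
\end{prop}

\begin{proof}
Suppose that $f\neq0$ satisfies (\ref{beur}), and let
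$$W(y)=\int_G|f(g)|e^{y|g|}\,dg\in(0,\infty].$$
This function grows at least exponentially. Since $L$ is injective on $L^2(G)$, we have $w_\Phi(f,y)\ge c\,e^{y_0y}$ for some $y_0>0$. Thus $W(y_0)<\infty$, and in particular $f\in L^1(G)$.

Put $\Psi(\ell)=\|\pi_\ell(f)\|\,W(\Phi(E(\ell)))$, with the convention $0\cdot\infty=0$. By Plancherel's formula,
$$w_\Phi(f,y)^2\ge\int\|\pi_\ell(f)\|^2e^{2y\Phi(E(\ell))}\,d\mu(\ell).$$
Minkowski's integral inequality and (\ref{beur}) therefore give $\Psi\in L^2(\mu)$. As $\mu$ is invariant under translation by $\n^\perp$ and $\dim\n^\perp\le m$, we obtain
$$\int_{\n^\perp}\Psi(\ell+\eta)^2(1+|\eta|)^{-m-1}\,d\eta<\infty$$
for almost every $\ell$. The finiteness of this integral depends only on the coset of $\ell$. Fix a coset $\mathcal A$ for which it is finite and for which (\ref{hyp}) holds. By Fubini's theorem in $\mathcal A$, for almost every $\ell\in\mathcal A$ there are $A>1$ and $\nu_0\ge1$ such that
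\begin{equation}\label{line}
\int_{\nu_0}^\infty\|\pi_{\ell+\nu\xi}(f)\|^2\,W(A\nu)^2\,\nu^{-m-1}\,d\nu<\infty .
\end{equation}
It suffices to show that $\pi_\ell(f)=0$ for such $\ell$, because this forces $f=0$.

Take unit vectors $u,v$ in the space of $\pi_\ell$ and set
$$\varphi(z)=\int_Gf(g)\,e^{iz\xi(g)}\langle\pi_\ell(g)u,v\rangle\,dg .$$
This function is holomorphic for $|\Im z|<y_0$. It satisfies $|\varphi(z)|\le W(|\Im z|)$, and $|\varphi(\nu)|\le\|\pi_{\ell+\nu\xi}(f)\|$ for real $\nu$. Assume that $\varphi\not\equiv0$. Its real zeros are then isolated, so (\ref{line}) shows that $W$ is finite everywhere. Hence $\varphi$ is entire.

Let $\psi(z)=\int_0^1\varphi(z+s)\,ds$. Then $M_\psi(\nu)\le W(\nu)$. Moreover $\psi$ is not constant, since otherwise $\varphi$ would be periodic, which (\ref{line}) excludes. By (\ref{line}) and the Cauchy--Schwarz inequality,
$$|\psi(\nu)|\le C\nu^{(m+1)/2}\,W(A\nu)^{-1},\qquad\nu\ge\nu_0 .$$
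H\"older's inequality gives $W(\nu)^A\le W(0)^{A-1}W(A\nu)$. Since $W$ grows exponentially, for $1<A'<A$ and all large $\nu$ we get
$$|\psi(\nu)|\le W(\nu)^{-A'}\le M_\psi(\nu)^{-A'} .$$
This contradicts Theorem \ref{minmod}. Thus $\varphi\equiv0$ for all $u$ and $v$, and $\pi_\ell(f)=0$.
\end{proof}

\subsection{Exponentials in weighted algebras}
In this subsection and the next, $G$ is saturated. For $\sigma\ge0$ let $\mathcal M_\sigma$ be the Banach convolution algebra of complex measures $u$ on $G$ with
$$\|u\|_{(\sigma)}=\int_Ge^{\sigma|g|}\,d|u|(g)<\infty .$$
Its unit is the point mass $\delta$ at the identity. Let $a_\tau=Zp_\tau$. It belongs to every $\mathcal M_\sigma$, and right convolution with it is the bounded self-adjoint operator $Ze^{-\tau L}$. We write $\exp(ita_\tau)$ for the convolution exponential. Its norm in $\mathcal M_\sigma$ is trivially at most exponential in $|t|$. The main point of the paper is that the growth is in fact slower.

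\begin{prop}\label{growth}
There are $C$ and $K$ such that for all $\sigma\ge2$, $\tau\in\{\sigma^{-2},2\sigma^{-2}\}$ and $t\in\R$,
$$\|\exp(ita_\tau)\|_{(\sigma)}\le\exp\big(C\sigma^K(1+|t|)^{4/5}\big).$$
\end{prop}

\begin{proof}
Write $a=a_\tau$, and let $M=2C_0\sigma$ with $C_0$ as in Lemma \ref{prod}. For $\xi\in\n^\perp$ and $X\in\g$ we have $Xe^\xi=\xi(X)e^\xi$. Since $Z\in U(\n)$, it follows that
$$e^\xi a=Z(e^\xi p_\tau),$$
and the same is true for complex multiples of $\xi$. Every continuous seminorm on $\mathcal S(G)$ is dominated by finitely many of the form $\sup(1+|g|)^N|Dh(g)|$, $D\in U(\g)$. So (\ref{gauss2}) and Lemma \ref{hs} provide a number $\beta=C\sigma^K\ge1$ such that
\begin{equation}\label{beta}
\|a\|_{(2M)}\le\beta,\qquad\|e^\xi a\|_2\le\beta,\qquad\|\pi_\ell(e^\xi a)\|_{HS}\le\beta
\end{equation}
for all generic $\ell$ and all $\xi\in\n^\perp$ with $|\xi|\le2M$.

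\emph{Step 1: the twisted operators have real spectrum.}
Fix a generic $\ell$ and $\xi\in\n^\perp$, and put $B(\zeta)=\pi_\ell(e^{i\zeta\xi}a)$ for $\zeta\in\C$. By (\ref{gauss}), the map $\zeta\mapsto e^{i\zeta\xi}p_\tau$ is entire with values in $\mathcal S(G)$. By Lemma \ref{hs}, $B(\zeta)$ is therefore entire with values in the Hilbert--Schmidt class.

For real $\zeta$, Lemma \ref{sat} shows that $B(\zeta)$ is unitarily equivalent to the self-adjoint operator $B(0)=\Pf(\ell)e^{-\tau H_\ell}$. Hence, for each $w$, the entire function $\zeta\mapsto\det_2(I-wB(\zeta))$ is constant on $\R$, and so on $\C$. The zeros in $w$ determine the nonzero spectrum. Taking $\zeta=-i$, we conclude that $\pi_\ell(e^\xi a)$ has real spectrum.

\emph{Step 2: spreading in $G/[G,G]$.}
Let $R\ge1$ and $|T|\le R/\beta$, and put $u=\exp(iTa)$. Let $|\xi|\le2M$ and $B=\pi_\ell(e^\xi a)$. Multiplication by $e^\xi$ respects convolution, so
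$$\pi_\ell\big(e^\xi(u-\delta)\big)=e^{iTB}-I=iB\int_0^Te^{isB}\,ds .$$
By Step 1, (\ref{beta}) and Lemma \ref{carl}, we have $\|e^{isB}\|\le\exp(CR^{2/3})$ for $|s|\le|T|$, uniformly in generic $\ell$. Plancherel's formula now gives
$$\|e^\xi(u-\delta)\|_2\le|T|\,\|e^\xi a\|_2\,\exp(CR^{2/3})\le\exp(CR^{2/3}).$$
There is a finite set $\Xi\subset\{\xi\in\n^\perp:|\xi|\le2\}$ such that $|g|_{\ab}\le\max_{\xi\in\Xi}\xi(g)$ for all $g$. Using the Cauchy--Schwarz inequality and polynomial volume growth, we obtain
$$\int_{|g|\le R}e^{M|g|_{\ab}}\,d|u|\le1+CR^K\sum_{\xi\in\Xi}\|e^{M\xi}(u-\delta)\|_2\le\exp(CR^{2/3}).$$
Outside the ball the trivial bound $\|u\|_{(2M)}\le e^{\beta|T|}\le e^R$ is enough:
$$\int_{|g|>R}e^{M|g|}\,d|u|\le e^{-MR}e^R\le1 .$$
Define $\rho(g)=|g|_{\ab}$ for $|g|\le R$, and $\rho(g)=|g|$ for $|g|>R$. We have proved that
\begin{equation}\label{block}
\int_Ge^{M\rho(g)}\,d|u|(g)\le\exp(CR^{2/3}).
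\end{equation}

\emph{Step 3: spreading in $G$.}
For any $g_1,\dots,g_n\in G$,
$$\Big(\sum_i(1+|g_i|)^2\Big)^{1/2}\le2R\sqrt n+\sum_{i:\,|g_i|>R}|g_i| .$$
So Lemma \ref{prod} yields
$$\sigma|g_1\cdots g_n|\le MR\sqrt n+M\sum_i\rho(g_i).$$
We exponentiate, integrate against $d|u|(g_1)\cdots d|u|(g_n)$, and use (\ref{block}). The result is
$$\|\exp(inTa)\|_{(\sigma)}\le\exp\big(MR\sqrt n+CnR^{2/3}\big).$$
Given $|t|\ge1$, choose $n=\lceil|t|^{2/5}\rceil$, $T=t/n$ and $R=\beta|t|^{3/5}$. These satisfy the conditions of Step 2, and the exponent is at most $CM\beta|t|^{4/5}$. For $|t|\le1$ the norm is at most $e^\beta$. This proves the proposition.
\end{proof}

\subsection{Band limited functions with rapid decay}
We now prove Theorem \ref{band}. Put $s=9/8$. Let $\mathcal G$ be the class of smooth functions $F(z,E)$ with compact support in $(\R\setminus\{0\})\times\R$ such that
$$\sup|\partial^\alpha F|\le C_F^{|\alpha|+1}(|\alpha|!)^s$$
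for all $\alpha$. We estimate the convolution kernel of $F(Z,L)$. In what follows $C$ and $c$ may depend on $F$, but $K$ does not, and no constant depends on $\sigma$.

For $\sigma\ge2$ we express $F(Z,L)$ through the two operators in Proposition \ref{growth}. Let $\Theta(u,v)=(u^2/v,\log(u/v))$. This is an analytic diffeomorphism of $\{uv>0\}$ onto $(\R\setminus\{0\})\times\R$. Put
$$F^\sigma(z,E)=F(z,\sigma^2E),\qquad F_\sigma=F^\sigma\circ\Theta,$$
and extend $F_\sigma$ by zero to $\R^2$. Then
\begin{equation}\label{two}
F(Z,L)=F_\sigma\big(Ze^{-L/\sigma^2},Ze^{-2L/\sigma^2}\big).
\end{equation}
The supports of the $F_\sigma$ lie in a fixed compact subset of $\{uv>0\}$, and
\begin{equation}\label{gev}
\sup|\partial^\alpha F_\sigma|\le C(C\sigma^2)^{|\alpha|}(|\alpha|!)^s .
\end{equation}
To check (\ref{gev}) for $|\alpha|=j\ge1$ at a point $x$, we may replace $F^\sigma$ by its Taylor polynomial of degree $j$ at $\Theta(x)$. This polynomial is bounded by $C$ on the complex polydisc of radius $c\sigma^{-2}j^{1-s}$ about $\Theta(x)$. Its composition with $\Theta$ is then bounded by $C$ on a polydisc of comparable radius about $x$, and Cauchy's estimates give (\ref{gev}).

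Integration by parts turns (\ref{gev}) into
$$|\widehat{F_\sigma}(t)|\le C\exp\big(-c\,\sigma^{-16/9}|t|^{8/9}\big),\qquad t\in\R^2 .$$
As $8/9>4/5$, Proposition \ref{growth} shows that the integral
$$\kappa_F=(2\pi)^{-2}\int_{\R^2}\widehat{F_\sigma}(t)\,\exp(it_1a_{\sigma^{-2}})*\exp(it_2a_{2\sigma^{-2}})\,dt$$
converges in $\mathcal M_\sigma$. Its norm is at most
$$C\int_{\R^2}\exp\big(C\sigma^K(1+|t|)^{4/5}-c\,\sigma^{-16/9}|t|^{8/9}\big)\,dt\le\exp(C\sigma^{K'}),$$
where $K'\ge2$ depends only on $K$. By (\ref{two}) and Fourier inversion, $F(Z,L)f=f*\kappa_F$ for all $f\in L^2(G)$. In particular, the measure $\kappa_F$ does not depend on $\sigma$.

For a pointwise bound, note that $F_1(z,E)=e^EF(z,E)$ also belongs to $\mathcal G$, and that $\kappa_F=p_1*\kappa_{F_1}$. Therefore
$$e^{\sigma|g|}|\kappa_F(g)|\le\|e^{\sigma|\cdot|}p_1\|_\infty\,\|\kappa_{F_1}\|_{(\sigma)}\le\exp(C\sigma^{K'})$$
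for all $\sigma\ge2$. For large $|g|$ we choose $\sigma=(|g|/2C)^{1/(K'-1)}$, and arrive at
$$|\kappa_F(g)|\le C\exp\big(-c|g|^{K'/(K'-1)}\big).$$

Fix $1<p<K'/(K'-1)$. For $\phi\in C_c(G)$, the function $F(Z,L)\phi=\phi*\kappa_F$ is band limited and is $O(e^{-|g|^p})$. The class $\mathcal G$ contains a bounded sequence $F_n$ which tends to $1$ pointwise on $\{z\neq0\}$. Since $Z$ is injective, $F_n(Z,L)\phi\to\phi$ in $L^2(G)$. This proves Theorem \ref{band}. \qed

\subsection{Proof of Theorem \ref{main}}
Assume (i). By (F2) there are an invariant polynomial $P$ and a unit vector $\xi\in\n^\perp$ with $\partial_\xi P\not\equiv0$. For every $\ell$ and $0<\tau\le1$, the estimate (\ref{gauss}) gives
$$|P(\ell)|\,e^{-\tau E(\ell)}=\|\pi_\ell(D_Pp_\tau)\|\le\|D_Pp_\tau\|_1\le C\tau^{-K}.$$
Taking $\tau=(1+E(\ell))^{-1}$ we find that $|P(\ell)|\le C(1+E(\ell))^K$. For almost every $\ell$, the polynomial $\nu\mapsto P(\ell+\nu\xi)$ is not constant. Hence, for an integer $k>K$,
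$$\nu^{-1}E(\ell+\nu\xi)^k\to\infty\qquad(\nu\to+\infty).$$
Proposition \ref{crit} now gives (ii), and (iii) follows at once.

To get (v), let $f=1_{[0,E_0]}(L)f$ and $e^{\epsilon|g|}f\in L^1(G)$. Apply Proposition \ref{crit} with $\Phi(E)=\epsilon$ for $E\le E_0$, and $\Phi(E)=\epsilon+E^k$ for $E>E_0$. Then $w_\Phi(f,y)=e^{\epsilon y}\|f\|_2$, so (\ref{beur}) holds and $f=0$.

To get (iv), take $q>kp/(p-1)$. Young's inequality gives $yE^k\le\frac12y^p+E^q+C$ for all $y,E\ge0$. Thus
$$\|e^{yL^k}f\|_2\le Ce^{y^p/2}\|e^{L^q}f\|_2 ,$$
and the two conditions in (iv) imply (\ref{beur}) for $L^k$.

Conversely, suppose that $G$ is saturated, and let $f\neq0$ be one of the functions in Theorem \ref{band}. For every $\Phi$ we have $w_\Phi(f,y)\le e^{y\Phi(E_0)}\|f\|_2$, so $f$ satisfies (\ref{beur}). Thus (ii), (iii) and (v) fail. The same function violates (iv) for every exponent between $1$ and the number $p$ of Theorem \ref{band}. \qed

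\subsection{The sharp weight and Hardy's theorem}
We begin with Theorem \ref{sharp}(a). Use exponential coordinates $(x,t)\in V_1\times V_2$, and declare the $X_j$ orthonormal. For $\lambda\in V_2^*$ define $J_\lambda$ by $\langle J_\lambda x,x'\rangle=\lambda([x,x'])$. If $\ell|_{V_2}=\lambda$, then $\g_\ell=\ker J_\lambda\oplus V_2$. So $G$ fails to be saturated exactly when every $J_\lambda$ is singular.

Let $f$ satisfy (\ref{beur}) for $\sqrt L$; then $f\in L^1(G)$. Put
$$f^\lambda(x)=\int f(x,t)e^{i\lambda(t)}\,dt,\qquad f^\sharp(x)=\int|f(x,t)|\,dt .$$
Under this partial Fourier transform, $L$ becomes $L_\lambda=-\sum_j\big(\partial_j-\frac i2(J_\lambda x)_j\big)^2$. Since $|(x,t)|\ge|x|$, Plancherel's formula in $t$ and Minkowski's inequality show that
$$\int_{V_1}f^\sharp(x)\,\|e^{|x|\sqrt{L_\lambda}}f^\lambda\|_2\,dx<\infty$$
for almost every $\lambda$. Fix such a $\lambda$ and a unit vector $v\in\ker J_\lambda$, and write $x=sv+x'$ with $x'\perp v$. Then $L_\lambda=-\partial_s^2+L'$, where $L'\ge0$ acts in $x'$ alone. For $\phi\in C_c(v^\perp)$ let
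$$h(s)=\int f^\lambda(sv+x')\phi(x')\,dx' .$$
As $|f^\lambda|\le f^\sharp$ and $|s|\le|x|$, we obtain
$$\int_\R|h(s)|\Big(\int_\R e^{2|s\nu|}|\widehat h(\nu)|^2\,d\nu\Big)^{1/2}ds<\infty .$$
By the Cauchy--Schwarz inequality, Theorem \ref{bdj} applies and gives $h=0$. Hence $f^\lambda=0$ for almost every $\lambda$, which proves (a).

For (b) we write $\ell_j=\ell(X_j)$, and we denote the dual basis by $X_j^*$. By Proposition \ref{crit}, it is enough to find, for almost every $\ell$, a unit vector $\xi\in\n^\perp$ which depends only on $\ell|_\n$ and satisfies
\begin{equation}\label{one}
\sqrt{E(\ell+\nu\xi)}\ge\nu-C_\ell\qquad(\nu>0).
\end{equation}
On the model filiform group, for $\ell_{r+1}\neq0$, we can realise $\pi_\ell$ on $L^2(\R)$ so that
$$H_\ell=-\frac{d^2}{dx^2}+\Big(\sum_{j=0}^{r-1}\ell_{j+2}\frac{x^j}{j!}\Big)^2 .$$
When $r$ is odd, the polynomial in brackets has even degree and is bounded on one side. So (\ref{one}) holds with $\xi=\operatorname{sgn}(\ell_{r+1})X_2^*$.

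On the Cartan group the brackets are $[X_1,X_2]=X_3$, $[X_1,X_3]=X_4$ and $[X_2,X_3]=X_5$. The element $X_3^2+2X_1X_5-2X_2X_4$ is central in $U(\g)$. With $A_j=-i\,d\pi_\ell(X_j)$, this gives
$$A_3^2+2\ell_5A_1-2\ell_4A_2=P(\ell)I,\qquad P(\ell)=\ell_3^2+2\ell_1\ell_5-2\ell_2\ell_4 .$$
Assume that $\gamma=(\ell_4^2+\ell_5^2)^{1/2}>0$, and put $A=\gamma^{-1}(\ell_4A_2-\ell_5A_1)$. As quadratic forms on smooth vectors, $A\ge-P(\ell)/2\gamma$ and $H_\ell=A_1^2+A_2^2\ge A^2$. Hence $\sqrt{E(\ell)}\ge-P(\ell)/2\gamma$. For $\xi=\gamma^{-1}(\ell_4X_2^*-\ell_5X_1^*)$ we have $P(\ell+\nu\xi)=P(\ell)-2\gamma\nu$. This proves (\ref{one}), and with it (b).

Part (c) and Corollary \ref{hardy} both rest on the elementary bound
\begin{equation}\label{square}
\|e^{cy\sqrt L}f\|_2\le e^{c^2y^2/4b}\,\|e^{bL}f\|_2 .
\end{equation}
If $c<1$, choose $c^2<b<1$ and $f=p_1$, so that $e^{bL}f=p_{1-b}\in L^2(G)$. Then (\ref{gauss}) and (\ref{square}) show that $p_1$ satisfies (\ref{beur}) for $c\sqrt L$. This proves (c).

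Under the hypotheses of Corollary \ref{hardy}, the operators $\pi_\ell(f)e^{bH_\ell}$ are uniformly bounded. For $a<b'<b$, Plancherel's formula then gives $\|e^{b'L}f\|_2\le C\|p_{b-b'}\|_2$. Choose $c>1$ and $\epsilon>0$ with $c^2(4+\epsilon)a<4b'$. By (\ref{gauss}), and by (\ref{square}) with $b'$ in place of $b$, the function $f$ satisfies (\ref{beur}) for $c\sqrt L$. So $f=0$ by (b). \qed

\subsection{Free nilpotent groups}
It remains to prove Corollary \ref{free}. For $r=2$, the matrices $J_\lambda$ run through all skew symmetric $m\times m$ matrices, so $G$ is saturated exactly when $m$ is even. The positive assertions thus follow from Theorem \ref{sharp}. By Theorem \ref{main}, we only have to show that $G$ is saturated when $r\ge3$ and $(m,r)\neq(2,3)$.

Let $V_j$ be the layers of $\g$, and consider the linear map
$$V_1\to V_{r-1}^*,\qquad v\mapsto\ell([v,\cdot\,]).$$
Its injectivity is a Zariski open condition on $\ell$. It implies $\g_\ell\subset\n$, because $[\n,V_{r-1}]=0$. By Lemma \ref{sat}, it is enough to find one $\ell$ for which this map is injective.

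Let $Q_1,\dots,Q_m$ be homogeneous polynomials of degree $r-1$ on $\R^m$, and put $B_{ij}=\partial_iQ_j-\partial_jQ_i$. The assignment $X_j\mapsto\partial_j+Q_j$ extends to a homomorphism $\theta$ on $\g$. For $j\ge2$ it maps $V_j$ onto the span of the derivatives of order $j-2$ of the $B_{ik}$. Choose $\ell$ equal to the constant valued map $\theta$ on $V_r$. Then
$$\ell([v,Y])=\partial_v\theta(Y),\qquad v\in V_1,\ Y\in V_{r-1}.$$
So the map is injective provided that the derivatives of order $r-3$ of the $B_{ij}$ span all linear forms.

For $r\ge4$, take $Q_2$ with $\partial_1Q_2=\sum_jx_j^{r-2}$, and let the other $Q_j$ vanish. Then $\partial_j^{r-3}B_{12}=(r-2)!\,x_j$ for each $j$. For $r=3$ and $m\ge3$, take $Q_1=\frac12(x_2^2+\dots+x_m^2)$ and $Q_3=x_1x_2$, and let the other $Q_j$ vanish. Then $B_{23}=x_1$, $B_{31}=x_3-x_2$, and $B_{j1}=x_j$ for $j\neq1,3$. In both cases we obtain all linear forms, and the proof is complete. \qed

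\end{document}
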